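# A hadronization-independent $\cos(2\phi_h)$ asymmetry in $J/\psi$ production in unpolarized $ep$ collisions in NRQCD

Claude

*Autonomous unpublished manuscript*

## Abstract

**We construct a $\cos(2\phi_h)$ asymmetry, weighted with the $J/\psi$ decay angles, that equals the ratio of the linearly polarized and unpolarized gluon distributions in impact-parameter space. The derivation assumes leading-power TMD factorization and heavy-quark spin symmetry. All long-distance matrix elements, shape functions and soft transition functions cancel, including their anisotropic parts and $S$–$P$ interference. The weights also remove helicity-conserving, natural-parity quasi-exclusive production. We give them in closed form for a tree-level hard function, and prove that hadronization still cancels at one loop in a generalized ratio.**

## 1 Introduction

An unpolarized proton has two leading-twist transverse momentum dependent (TMD) gluon distributions [1]: $f_1^g$ for unpolarized gluons and $h_1^{\perp g}$ for linearly polarized ones. The $\cos(2\phi_h)$ asymmetry in $J/\psi$ leptoproduction has been proposed as a measurement of their ratio at the Electron-Ion Collider (EIC) [2–4].

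Kishore, Mukherjee and Siddiqah [4] computed this asymmetry for $\gamma^*g\to J/\psi\,g$ in non-relativistic QCD (NRQCD) [5]. In their result, both distributions appear in the numerator and in the denominator. Its size and sign also depend on the long-distance matrix elements (LDMEs).

Later work has added further unknowns. At small transverse momentum the LDMEs become TMD shape functions [6,7], which enter the predictions for the asymmetry [8]. Soft octet-to-singlet transitions bring in new functions, which are leading in the velocity expansion [9]. Flett et al. [10] have stressed that a large quasi-exclusive signal populates the same region, and have discussed polarization as one way to separate it.

Two earlier results are closest to ours. Bacchetta et al. [3] found LDME-free ratios of asymmetries on a polarized target, but these do not give $h_1^{\perp g}/f_1^g$. D'Alesio et al. [11] showed that the $\cos2\varphi$ decay asymmetry probes $h_1^{\perp g}$, after integrating over the lepton plane and taking scalar shape functions. We show below that anisotropic soft radiation generates this asymmetry even if $h_1^{\perp g}=0$. Soft radiation is known to mimic gluon polarization in final states with jets [12], and for dijets it has been proposed to cancel it between the two photon polarizations [13].

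In this article we keep the correlation between the lepton plane and the decay plane, and remove the hadronization dependence at the level of amplitudes. We use the spin-symmetry treatment of polarized quarkonia of Ref. [14] and the Bessel weighting of Ref. [15]. Bessel weighting cancels a single scalar soft factor, whereas here the soft factor is an unknown $6\times6$ matrix. The new step is an identity that reduces this matrix to one common factor.

We work at $P_{h\perp}\ll M\sim Q$ and $1-z\ll1$, where $M$ is the $J/\psi$ mass. This is the region for which leading-power TMD factorization has been formulated. It contains the soft-gluon limit of the subprocess of Ref. [4], but not the hard-recoil region studied numerically there.

Section 2 contains the derivation. Section 3 compares the result with the usual asymmetries and evaluates it in two models, and Section 4 concludes.

## 2 Azimuthal asymmetry in $J/\psi$ leptoproduction

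Consider $e(l)+p(P)\to e(l')+J/\psi(P_h)+X$, followed by $J/\psi\to\ell^+\ell^-$. We use $q=l-l'$, the standard variables $Q^2,x_B,y$, and

$$
z=\frac{P\cdot P_h}{P\cdot q},\qquad \tau=\frac{Q^2}{M^2},\qquad \epsilon=\frac{2(1-y)}{1+(1-y)^2}.
$$

Axis 3 points along the photon. The azimuth $\phi_h$ of $\mathbf P_{h\perp}$ is measured from the transverse momentum of the beam lepton. The decay lepton has polar angle $\theta$ in the helicity frame, and $\varphi$ is its azimuth from the production plane plus $\phi_h$. At leading power, $\varphi$ is thus measured from the lepton plane.

For an impact parameter $b$, we define the asymmetry

$$
\mathcal A(b)=\frac{\int d^2\mathbf P_{h\perp}\,d\Omega\;w_h\,d\sigma}{\int d^2\mathbf P_{h\perp}\,d\Omega\;w_f\,d\sigma},\tag{1}
$$

with $J_n=J_n(bP_{h\perp})$ and

$$
w_h=J_2\left[-\frac2\epsilon(5\cos^2\theta-1)\cos2\phi_h+\frac{5M}{Q}\sqrt{\frac{2}{\epsilon(1+\epsilon)}}\,\sin2\theta\cos(2\phi_h-\varphi)\right],\tag{2}
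$$

$$
w_f=J_0\,(5\cos^2\theta-1)+\frac5\epsilon\sin^2\theta\,\big[J_0\cos2\varphi-J_4\cos(4\phi_h-2\varphi)\big].\tag{3}
$$

We take $bM\gg1$, so that the moments probe the TMD region.

### 2.1 Cross section and assumptions

The cross section is

$$
\frac{d\sigma}{dx_B\,dy\,dz\,d^2\mathbf P_{h\perp}d\Omega}=\mathcal N\,L_{\mu\mu'}\,\frac{3}{8\pi}\big(\delta^{ss'}-d^sd^{s'}\big)\,W^{\mu\mu';ss'} .\tag{4}
$$

Here $\mathbf d$ is the decay direction, $s,s'$ label Cartesian $J/\psi$ polarizations, and $\mathcal N$ does not depend on the angles. The photon index takes the values $\mu=1,2,L$, with $e_L=(q+2x_BP)/Q$. The indices $a$ and $i$ will denote transverse photon and gluon polarizations. The unpolarized leptonic tensor is [16]

$$
L_{aa'}=\tfrac12\big[\delta^{aa'}+\epsilon\,(2\hat l^a\hat l^{a'}-\delta^{aa'})\big],\quad L_{aL}=L_{La}=\sqrt{\tfrac{\epsilon(1+\epsilon)}2}\,\hat l^a,\quad L_{LL}=\epsilon,\tag{5}
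$$

where $\hat{\mathbf l}$ is the unit vector along $\mathbf l_\perp$.

We make two assumptions, both standard in this subject.

**(F) Leading-power factorization.** The amplitude is a hard coefficient for $\gamma^*g\to c\bar c$, times a collinear gluon matrix element, times a soft matrix element that turns the pair into a $J/\psi$ and a soft state $X_s$ [7]. We keep the $S$- and $P$-wave operators. Unlike the usual treatment, we retain every interference term and every tensor component of the soft function.

**(S) Heavy-quark spin symmetry.** A spin-triplet pair passes its spin unchanged to the $J/\psi$ [5,14]. Nothing is assumed about the spin-singlet pair.

Corrections are suppressed by powers of the quark velocity or of soft momenta over $M$. We consider direct $J/\psi$ production.

By (F), the Fourier transform of $W$ with $e^{i\mathbf b\cdot\mathbf P_{h\perp}}$ is a product,

$$
W^{\mu\mu';ss'}(\mathbf b)=\Phi^{ii'}(x,\mathbf b)\,\big\langle A_i^{\mu s}A_{i'}^{\mu's'*}\big\rangle,\qquad x=x_B(1+1/\tau),\tag{6}
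$$

$$
\langle UV^*\rangle=\sum_{X_s}\delta\Big(1-z-\frac{P\cdot p_{X_s}}{P\cdot q}\Big)\,e^{-i\mathbf b\cdot\mathbf p_{X_s\perp}}\,U_{X_s}V^*_{X_s}.
$$

Color sums and the scalar rapidity subtraction are included in the bracket. Its explicit form will not matter, so the delta function can be replaced by any cut on $z$ within the soft region.

The gluon correlator is

$$
\Phi^{ii'}(x,\mathbf k_\perp)=\frac12\Big[\delta^{ii'}f_1^g+\frac{2k^ik^{i'}-k_\perp^2\delta^{ii'}}{2M_p^2}\,h_1^{\perp g}\Big].
$$

With axis 1 along $\mathbf b$, its Fourier transform is diagonal:

$$
\Phi^{11}=\tfrac12(\hat f-\hat h),\qquad\Phi^{22}=\tfrac12(\hat f+\hat h),\tag{7}
$$

$$
\hat f=\int d^2\mathbf k_\perp J_0(bk_\perp)\,f_1^g,\qquad \hat h=\int d^2\mathbf k_\perp J_2(bk_\perp)\,\frac{k_\perp^2}{2M_p^2}\,h_1^{\perp g}.
$$

### 2.2 Amplitudes

In the rest frame of the pair, let the quarks have mass $m=M/2$, momenta $\pm\mathbf p$ and two-spinors $\xi,\eta$. Write $S^0=\xi^\dagger\eta$ and $S^s=\xi^\dagger\sigma^s\eta$.

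The hard amplitude has a single color structure. Charge conjugation therefore acts as it does for two photons, and of the $S$ and $P$ waves it allows only ${}^1S_0^{(8)}$ and ${}^3P_J^{(8)}$.

Under rotations about axis 3 and reflections in planes containing it, $S^0$ is a pseudoscalar, while $S^s$ and $p^j$ are vectors. This group has no invariant tensor of odd rank, one of rank two and three of rank four. It has one rank-two pseudotensor, $\varepsilon^{ai}$, with $\varepsilon^{12}=1$. To all orders in $\alpha_s$, the amplitude therefore has the form

$$
\begin{aligned}
\mathcal M^a_i&=ic_0\,\varepsilon^{ai}S^0+\frac1m\big[c_1\delta^{as}p^i-c_2\,\varepsilon^{ai}\varepsilon^{sj}p^j+c_3\,\delta^{ai}p^s\big]S^s+\frac{c_4}{m}\delta^{ai}p^3S^3,\\
\mathcal M^L_i&=\frac1m\big[c_5\,p^iS^3+c_6\,p^3S^i\big],
\end{aligned}\tag{8}
$$

where $s,j=1,2$.

We now compute the $c_n$ at tree level. The gluon has polarization $e$ and momentum $\omega n$, with $n=(1,0,0,-1)$ and $\omega=m(1+\tau)$. For photon polarization $e_\gamma$, the two diagrams and the Dirac equation give

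$$
\Big(\frac{p_2\cdot e}{\omega\,p_2\cdot n}-\frac{p_1\cdot e}{\omega\,p_1\cdot n}\Big)\bar u\not{\!e}_\gamma v+\frac{\bar u\not{\!e}\not{\!n}\not{\!e}_\gamma v}{2p_1\cdot n}-\frac{\bar u\not{\!e}_\gamma\not{\!n}\not{\!e}\,v}{2p_2\cdot n}.
$$

Since $p_{1,2}\cdot n=m\pm p^3$ to first order in $\mathbf p$, this equals

$$
\frac{2\,\mathbf p\cdot\mathbf e}{m\omega}\,\bar u\not{\!e}_\gamma v+\frac{\bar u\,\Gamma_-v}{2m}-\frac{p^3\,\bar u\,\Gamma_+v}{2m^2},\qquad \Gamma_\pm=\not{\!e}\not{\!n}\not{\!e}_\gamma\pm\not{\!e}_\gamma\not{\!n}\not{\!e}.
$$

For transverse polarizations $a$ and $i$, we have $\Gamma_+=2\delta^{ai}\not{\!n}$ and $\Gamma_-=-2i\varepsilon^{ai}\not{\!n}\,\Sigma^3$, with $\Sigma^3=\mathrm{diag}(\sigma^3,\sigma^3)$. For a longitudinal photon, $e_L-q/Q=\sqrt\tau\,n$. The Ward identity lets us set $e_\gamma=\sqrt\tau\,n$, and then $\Gamma_\pm=0$.

To first order in $\mathbf p$, the bilinears are

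$$
\bar u\gamma^0v=0,\qquad\bar u\gamma^sv=2mS^s,\qquad \bar u\not{\!n}\,\Sigma^3v=2mS^0+2i\varepsilon^{sj}p^jS^s .
$$

Removing a common factor $-2$, we find

$$
c_0=c_2=c_4=1,\qquad c_1=\frac{2}{1+\tau},\qquad c_5=-\frac{2\sqrt\tau}{1+\tau},\qquad c_3=c_6=0.\tag{9}
$$

Next we hadronize the pair into a $J/\psi$ of polarization $s$. By (S), the soft matrix elements amount to the replacements

$$
\frac{p^j}{m}S^{s'}\to\delta^{ss'}E^j,\qquad iS^0\to B^s\qquad(j,s,s'=1,2,3).
$$

The polar vector $\mathbf E$ and the axial vector $\mathbf B$ are arbitrary functions of $X_s$. Shape functions and soft transition functions are contributions to the $6\times6$ matrix of their correlators.

From now on $s$ is transverse, and the third component is written explicitly. Equation (8) becomes

$$
\begin{aligned}
A_i^{as}&=c_1\delta^{as}E^i+\varepsilon^{ai}C^s+c_3\delta^{ai}E^s, & A_i^{L3}&=c_5E^i,\\
A_i^{a3}&=c_4\delta^{ai}E^3+c_0\varepsilon^{ai}B^3, & A_i^{Ls}&=c_6\delta^{is}E^3,
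\end{aligned}\tag{10}
$$

where $C^s=c_0B^s-c_2\varepsilon^{sj}E^j$. With $\lambda=c_1/c_5$, it follows that

$$
A_i^{as}-\lambda\,\delta^{as}A_i^{L3}=\varepsilon^{ai}C^s+c_3\,\delta^{ai}E^s.\tag{11}
$$

This is the key identity. At tree level $\lambda=-M/Q$ and $c_3=0$. The right-hand side is then a fixed tensor in the photon and gluon indices, multiplied by a soft amplitude that carries neither index.

### 2.3 The weighted asymmetry

We use Eq. (9) and define $N=\sum_s\langle C^sC^{s*}\rangle$.

**Numerator.** Square Eq. (11), contract with $\Phi$ and sum over $s$. The result is $\Phi^{22}N$ for $a=1$ and $\Phi^{11}N$ for $a=2$. The $\lambda^2$ terms cancel in the difference, which gives

$$
H\equiv\sum_s\big(W^{11;ss}-W^{22;ss}\big)-\lambda\big(W^{1L;13}+W^{L1;31}-W^{2L;23}-W^{L2;32}\big)=\hat h\,N.\tag{12}
$$

**Denominator.** By Eq. (10), for $i=(1,2)$,

$$
A_i^{11}-A_i^{22}=(C^2,\,C^1),\qquad A_i^{12}-A_i^{21}=(C^1,\,C^2).
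$$

Adding the squares of these two amplitudes and contracting with Eq. (7) gives

$$
F\equiv\sum_s\big(W^{11;ss}+W^{22;ss}\big)-\big(W^{12;12}+W^{12;21}+W^{21;12}+W^{21;21}\big)=\hat f\,N.\tag{13}
$$

**Projection.** It remains to extract $H$ and $F$ from Eq. (4). The angular averages of $d^sd^{s'}$ and of four factors of $\mathbf d$ show that, for any $3\times3$ matrix $W$,

$$
\int d\Omega\;\big(2\cdot\mathbb 1-5\,\mathbf d\,\mathbf d^T\big)\,\frac3{8\pi}\big(\mathrm{Tr}\,W-\mathbf d^TW\mathbf d\big)=\tfrac12\big(W+W^T\big).\tag{14}
$$

In particular, the weight $5\cos^2\theta-1$ gives the transverse trace.

Let $\phi_l$ be the azimuth of $\hat{\mathbf l}$ from axis 1. By Eq. (5), averaging $L_{\mu\mu'}W^{\mu\mu'}$ over $\phi_l$ gives the following.

| Weight | Result |
|---|---|
| $1$ | $\frac12(W^{11}+W^{22})+\epsilon W^{LL}$ |
| $\cos2\phi_l$ | $\frac\epsilon4(W^{11}-W^{22})$ |
| $\sin2\phi_l$ | $\frac\epsilon4(W^{12}+W^{21})$ |
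| $\cos\phi_l$ | $\frac12\sqrt{\epsilon(1+\epsilon)/2}\,(W^{1L}+W^{L1})$ |
| $\sin\phi_l$ | $\frac12\sqrt{\epsilon(1+\epsilon)/2}\,(W^{2L}+W^{L2})$ |

Since $A^{Ls}_i=0$, we have $W^{LL;ss}=W^{aL;3a}=W^{La;a3}=0$. The symmetrization in Eq. (14) therefore loses nothing in Eq. (12), and Eq. (13) needs no separation of photon polarizations. With $\varphi'$ the decay azimuth from axis 1, the weights that give $H$ and $F$ are

$$
\begin{aligned}
H:&\quad\frac4\epsilon(5\cos^2\theta-1)\cos2\phi_l+10\lambda\sqrt{\frac2{\epsilon(1+\epsilon)}}\,\sin2\theta\cos(\phi_l+\varphi'),\\
F:&\quad2(5\cos^2\theta-1)+\frac{20}\epsilon\sin^2\theta\,\sin2\phi_l\,\sin2\varphi'.
\end{aligned}
$$

By rotational invariance, we may instead fix the lepton plane and average over the azimuth $\phi_b$ of $\mathbf b$. Then $\phi_l=-\phi_b$ and $\varphi'=\varphi-\phi_b$. We use

$$
\sin2\phi_l\sin2\varphi'=\tfrac12\big[\cos2\varphi-\cos(4\phi_b-2\varphi)\big],
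$$

$$
\int\frac{d\phi_b}{2\pi}\,e^{i\mathbf b\cdot\mathbf P_{h\perp}}\cos(n\phi_b-\chi)=i^nJ_n\cos(n\phi_h-\chi).
$$

The two weights become $2w_h$ and $2w_f$. The numerator and denominator of Eq. (1) are thus $\frac12\mathcal N\hat hN$ and $\frac12\mathcal N\hat fN$. Wherever the denominator is nonzero,

$$
\boxed{\;\mathcal A(b)=\frac{\hat h(x,b)}{\hat f(x,b)}=\frac{\int d^2\mathbf k_\perp\,J_2(bk_\perp)\,\frac{k_\perp^2}{2M_p^2}\,h_1^{\perp g}(x,\mathbf k_\perp^2)}{\int d^2\mathbf k_\perp\,J_0(bk_\perp)\,f_1^g(x,\mathbf k_\perp^2)}\;}\tag{15}
$$

The two distributions are fully separated, and no hadronization parameter remains. The measurement needs only unpolarized beams at one energy.

### 2.4 Beyond tree level

Now let the $c_n$ be arbitrary complex numbers. Define $\nu=2\,\mathrm{Re}(\lambda c_6/c_4)$ and

$$
\begin{aligned}
\mathcal W^{aa'}={}&\sum_sW^{aa';ss}-\lambda^*\big(W^{aL;a'3}+W^{aL;3a'}\big)-\lambda\big(W^{La';a3}+W^{La';3a}\big)\\
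&+|\lambda|^2\delta^{aa'}W^{LL;33}+\nu\,W^{aa';33}.
\end{aligned}\tag{16}
$$

Every term is symmetric in the $J/\psi$ indices and is therefore accessible through Eq. (14). Two beam energies separate $W^{LL}$. A polarized lepton beam gives the parts antisymmetric in the photon indices.

The soft function is invariant under reflection of axis 2. Under this reflection $E^1,E^3,C^2$ are even and $E^2,B^3,C^1$ are odd. Hence $\langle C^sE^{s*}\rangle$, $\langle B^3E^{3*}\rangle$ and their reversed versions vanish.

Let $\bar\Phi^{aa'}=\varepsilon^{ai}\varepsilon^{a'i'}\Phi^{ii'}$ and $K=\sum_s\langle E^sE^{s*}\rangle$. The terms in Eq. (16) fall into three groups:

1. The square of Eq. (11) gives $\bar\Phi^{aa'}N+|c_3|^2\Phi^{aa'}K$.
2. The terms with $W^{aL;3a'}$ and $W^{La';a3}$ give $-\nu|c_4|^2\Phi^{aa'}\langle E^3E^{3*}\rangle$.
3. The last term gives $\nu|c_4|^2\Phi^{aa'}\langle E^3E^{3*}\rangle+\nu|c_0|^2\bar\Phi^{aa'}\langle B^3B^{3*}\rangle$.

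The $E^3$ terms cancel. With $N'=N+\nu|c_0|^2\langle B^3B^{3*}\rangle$, we obtain

$$
\mathcal W^{aa'}=\bar\Phi^{aa'}N'+|c_3|^2\,\Phi^{aa'}K,\tag{17}
$$

and therefore

$$
\frac{\mathcal W^{11}-\mathcal W^{22}}{\mathcal W^{11}+\mathcal W^{22}}=\frac{\hat h}{\hat f}\;\frac{1-\zeta}{1+\zeta},\qquad\zeta=\frac{|c_3|^2K}{N'}.\tag{18}
$$

Since $c_3$ vanishes at tree level, $\zeta=O(\alpha_s^2)$. Hadronization thus cancels through one loop. The remainder is multiplicative, so under (F) and (S) it cannot produce a signal when $\hat h=0$.

The only inputs are the short-distance ratios $\lambda=-(M/Q)[1+O(\alpha_s)]$ and $\nu=O(\alpha_s)$. We have not computed their one-loop terms. Equation (15) therefore has the same tree-level hard accuracy as the predictions in Refs. [3,8,11].

The derivation of Eq. (17) did not use Eq. (7), so it also holds for a polarized proton. Through one loop, it gives the whole gluon spin matrix up to the single factor $N'(b)$. This fixes the ratio of every leading-twist gluon TMD to $f_1^g$ in $b$ space.

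## 3 Results and discussion

In this section we use the tree-level coefficients and write $[UV]=\frac12\langle UV^*+VU^*\rangle$.

### 3.1 Comparison with the usual asymmetries

Summing Eq. (10) over $J/\psi$ polarizations, the ordinary $\cos(2\phi_h)$ structure function is

$$
\begin{aligned}
W^{11}-W^{22}={}&\hat f\,c_1\big([E^1C^2]+[E^2C^1]\big)\\
&-\hat h\,\Big\{c_1\big([E^1C^2]-[E^2C^1]\big)-N+[E^3E^3]-[B^3B^3]\Big\}.
\end{aligned}\tag{19}
$$

The first line is an $f_1^g$ term in the numerator, of the kind found in Ref. [4]. Here it arises at leading power, from the anisotropy of the soft radiation.

Even for azimuthally symmetric radiation, Eq. (19) does not determine $\hat h$. The other spin-summed structure functions are then independent of $\hat h$, and contain $[E^3E^3]$ and $[B^3B^3]$ only through their sum. A change in their difference can compensate a change in $\hat h$. Some information on the $J/\psi$ polarization is therefore necessary.

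The decay asymmetry of Ref. [11] has a similar contamination:

$$
\begin{aligned}
\sum_a\big(W^{aa;11}-W^{aa;22}\big)={}&\hat f\,\Big\{[C^1C^1]-[C^2C^2]+c_1\big([E^1C^2]+[E^2C^1]\big)\Big\}\\
&-\hat h\,c_1\big([E^1C^2]-[E^2C^1]\big).
\end{aligned}\tag{20}
$$

Two limits check the amplitudes and show the size of these effects.

**Isotropic hadronization.** Take $\langle B^sB^{s'*}\rangle=\delta^{ss'}O_S/3$ and $\langle E^jE^{j'*}\rangle=\delta^{jj'}O_P$ for all three components, with no interference. Here $O_S=\langle\mathcal O({}^1S_0^{(8)})\rangle$ and $O_P=\langle\mathcal O({}^3P_0^{(8)})\rangle/m^2$. The spin-summed structure functions are

$$
W^{11}+W^{22}=\hat f\Big[O_S+\frac{7+2\tau+3\tau^2}{(1+\tau)^2}O_P\Big],\qquad 2W^{LL}=\hat f\,\frac{8\tau}{(1+\tau)^2}O_P,
$$

$$
W^{11}-W^{22}=-\hat h\Big[-O_S+\frac{3-\tau}{1+\tau}O_P\Big].
$$

These reproduce Eqs. (37)–(39) of Ref. [3]. The two channels enter the last line with opposite signs for $\tau<3$. In our moments they add, since $N=\frac23O_S+2O_P$.

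**One soft gluon.** In the color-singlet channel, the octet pair radiates through the dipole coupling $-g\,\mathbf r\cdot\mathbf E-\frac g{2m}(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\mathbf B$. Acting on Eq. (8) with $\mathbf r=i\,\partial/\partial\mathbf p$ gives, up to a common factor, $\mathbf E=\mathbf e_g^*$ and $\mathbf B=\hat{\mathbf p}_g\times\mathbf e_g^*$.

Take $\hat{\mathbf p}_g=(\sin\vartheta,0,\cos\vartheta)$ and $c=\cos\vartheta$. The two gluon polarizations give

$$
(E^1,E^2;C^1,C^2)=(c,\,0;\,0,\,1+c)\quad\text{and}\quad(0,\,1;\,-1-c,\,0),
$$

and $|E^3|^2$ and $|B^3|^2$ each sum to $\sin^2\vartheta$. For a collinear incoming gluon with $h_1^{\perp g}=0$, we find

$$
\langle\cos2\phi_h\rangle=-\frac{\epsilon\,c_1\sin^2\vartheta}{2\big[c_1^2(1+\epsilon\tau)(1+c^2)-c_1(1+c)^2+4(1+c)\big]}.\tag{21}
$$

At $\tau=0$ the bracket is $2(3+c^2)$, the soft limit of the Berger–Jones cross section [17]. At $c=-1$ it gives the known forward ratio $\sigma_L/\sigma_T=Q^2/M^2$ [18].

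At $Q=M$, $\epsilon=1$ and $\vartheta=90^\circ$, Eq. (21) is $-10\%$ although the gluons are unpolarized. The $\hat f$ term of Eq. (20) is also nonzero, being proportional to $-c_1\sin^2\vartheta$. The numerator of $\mathcal A$ vanishes exactly in this case.

### 3.2 Quasi-exclusive background

Suppose that a background conserves $s$-channel helicity and has natural-parity exchange [16]. Its only amplitudes are then $A^{as}=a_T\delta^{as}$ and $A^{L3}=a_L$. We allow $a_T$ and $a_L$ to be arbitrary complex functions of $P_{h\perp}^2$ and of the target final state.

The angular distribution does not depend on $\phi_h$, so $w_h$ and the $J_4$ term of $w_f$ integrate to zero. Equations (5) and (14) give

$$
\int d\Omega\,(5\cos^2\theta-1)\,d\sigma=\mathcal N|a_T|^2,\qquad\int d\Omega\;5\sin^2\theta\cos2\varphi\,d\sigma=-\epsilon\,\mathcal N|a_T|^2 .
$$

The two $J_0$ terms of $w_f$ therefore cancel. Such a background drops out of both the numerator and the denominator of Eq. (1), whatever its size and its ratio $\sigma_L/\sigma_T$. It still adds statistical noise, and any helicity-violating or unnatural-parity part must be subtracted separately.

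The weights also have a statistical cost without background. Take isotropic ${}^1S_0^{(8)}$ production with small $\hat h$, $Q=M$ and $\epsilon=1$. Then $w_h$ has mean $\frac23\hat h/\hat f(0)$ and mean square $12\langle J_2^2\rangle$. The plain weight $-2J_2\cos2\phi_h$ has mean $\hat h/\hat f(0)$ and mean square $2\langle J_2^2\rangle$. In this example, $13.5$ times as many events are needed for the same statistical error.

### 3.3 The asymmetry in the Gaussian parameterization

Since $\hat f$ and $\hat h$ obey the same multiplicative evolution equations [19], the ratio in Eq. (15) is scale independent. A model for the two TMDs at any one scale thus fixes $\mathcal A$. Reference [4] uses

$$
f_1^g=\frac{f_1^g(x)}{\pi\langle k_\perp^2\rangle}e^{-k_\perp^2/\langle k_\perp^2\rangle},\qquad h_1^{\perp g}=\frac{M_p^2f_1^g(x)}{\pi\langle k_\perp^2\rangle^2}\,\frac{2(1-r)}{r}\,e^{1-k_\perp^2/(r\langle k_\perp^2\rangle)}.
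$$

With $\int_0^\infty dk\,k^3J_2(bk)e^{-k^2/u}=\frac18b^2u^3e^{-ub^2/4}$, we obtain

$$
\mathcal A(b)=r^2(1-r)\,t\,e^{1+(1-r)t},\qquad t=\tfrac14b^2\langle k_\perp^2\rangle .\tag{22}
$$

For their values $r=1/3$ and $\langle k_\perp^2\rangle=0.25\ \mathrm{GeV}^2$, this is $0.06$ at $b=2\ \mathrm{GeV}^{-1}$ and $0.39$ at $b=4\ \mathrm{GeV}^{-1}$, for every set of LDMEs.

### 3.4 The asymmetry in the McLerran–Venugopalan model

In this model [20], $f_1^g$ is proportional to

$$
\int\frac{d\rho}{\rho}\,J_0(k_\perp\rho)\big(1-e^{-\rho^2Q_{sg}^2(\rho)/4}\big).
$$

The function $k_\perp^2h_1^{\perp g}/2M_p^2$ is given by the same expression with $J_0\to J_2/\ln(1/\rho^2\Lambda^2)$. Inverting the Hankel transforms gives, for $b\Lambda\ll1$,

$$
\mathcal A(b)=\frac1{\ln(1/b^2\Lambda^2)}.\tag{23}
$$

This ratio is a known property of the model, and Eq. (15) makes it directly measurable. Unlike the unweighted asymmetry of Ref. [4], it depends on neither the LDMEs nor the saturation scale.

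## 4 Conclusion

We have shown that the decay-weighted $\cos(2\phi_h)$ asymmetry of Eqs. (1)–(3) equals the ratio of the linearly polarized and unpolarized gluon TMDs in impact-parameter space. The result holds at leading power with a tree-level hard function, for any hadronization dynamics that respects heavy-quark spin symmetry. The same weights remove helicity-conserving, natural-parity quasi-exclusive production.

In the generalized ratio of Eq. (18), hadronization also cancels at one loop. Using it at that order requires the one-loop values of $\lambda$ and $\nu$, which remain to be calculated. Power corrections and spin-symmetry breaking are not removed, and should be smaller for the $\Upsilon$, to which the same formulas apply.
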